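\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The fractional Allen--Cahn equation and motion by mean curvature flow:
a correction and a short proof}
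\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of Becker, Etheridge and Letter \cite{BEL} asserts that, for
$\alpha\in(1,2)$ and a family of non-diffusive scalings, the interface of the
fractional Allen--Cahn equation follows mean curvature flow. We show by rescaling
time that this theorem is false as stated, so it has no proof, simple or otherwise.
We then give a short proof of a corrected theorem for the same equation, scalings
and initial conditions. The interface follows mean curvature flow run at an explicit
speed, which tends to zero under the scalings of \cite{BEL} and is constant under
the diffusive scaling. The proof rests on one explicit supersolution.
\end{abstract}

\section{Introduction}

Bistable reaction-diffusion equations describe two stable states separated by a thin
moving layer. In population genetics the layer is a \emph{hybrid zone}, maintained
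by dispersal and by selection against individuals of mixed ancestry. If offspring
occasionally settle far from their parents, it is natural to model dispersal by an
$\alpha$-stable process, and one arrives at the fractional Allen--Cahn equation.

Becker, Etheridge and Letter \cite{BEL} studied this equation through majority voting
on branching stable processes. Their main theorem says that the hybrid zone converges
to mean curvature flow under a whole family of scalings. We cannot offer a simpler
proof of that statement, because it is false: under every one of those scalings the
limiting hybrid zone does not move. We prove this, together with a quantitative
replacement. The replacement keeps the hypotheses and the time window of \cite{BEL},
and improves the error bound away from the interface. It changes the speed of the
flow and, in general, the width of the excluded region. Both changes are shown to be
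necessary.

\subsection{The Allen--Cahn equation and earlier work}

For the ordinary Laplacian, Chen \cite{Chen} proved that an interface is generated
quickly and then moves by mean curvature. Etheridge, Freeman and Penington \cite{EFP}
found the probabilistic proof on which \cite{BEL} is modelled.

For the fractional Laplacian, the closest work is that of Imbert and Souganidis
\cite{IS}. They treat $\alpha\in(1,2)$ under the diffusive scaling, allow anisotropic
kernels, and go past singularities of the flow, which we do not. On the other hand,
they assume the existence of suitable travelling waves and correctors, start from a
well-prepared initial condition, and give no rate. Patrizi and Vaughan revisited the
curvature limit in \cite{PV1} and completed the case $\alpha=1$ in \cite{PV2}. Hasani
and Patrizi \cite{HP} settled $\alpha<1$. We do not know of an earlier unconditional
result with rates for $\alpha\in(1,2)$.

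Our method is the classical one. The division into generation and propagation is
Chen's. The form of the supersolution goes back to Fife and McLeod \cite{FM} and is
close to that of Alfaro, Hilhorst and Matano \cite{AHM}. Correctors for nonlocal
equations appear in \cite{KS,IS,GM,DPV}, and a truncated distance function is used to
make the barrier global in \cite{PV2,HP}. Lemma~\ref{lem:chain} is a version of the
Fermi coordinate expansion of Chan, Liu and Wei \cite[Proposition~3.1]{CLW}; see also
\cite[Theorem~4.1]{CFI}. The resolvent form of the equation and the subtraction of a
planar layer are also used, for the stationary problem, in \cite{CPW}.

What keeps the argument short is that the error in Lemma~\ref{lem:chain} depends only
on the supremum of the profile. One corrector, a function of one variable independent
of the scaling, is then enough, and we need no decay of its derivatives. There are no
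travelling waves, viscosity solutions, branching processes or couplings. Beyond
textbook facts, we quote only the existence and decay of the one-dimensional standing
wave \cite{CS} and the regularity of a classical mean curvature flow. No result of
\cite{BEL} is used.

Section~\ref{sec:main} contains the counterexample and the corrected theorem.
Section~\ref{sec:one} prepares the one-dimensional tools, and Section~\ref{sec:multi}
proves the theorem. The appendix, which the proof does not need, shows that the
interface width of \cite{BEL} cannot be kept in general. All references to \cite{BEL}
are to the arXiv version of September 2023.

\section{Main Results}\label{sec:main}

Fix $\alpha\in(1,2)$ and a dimension $n\ge2$.

\begin{definition}[Motion by mean curvature flow]
A family $(\Gamma_t)_{0\le t<\mathcal T}$ of compact embedded hypersurfaces of $\R^n$
is a \emph{mean curvature flow} if its inward normal velocity is the sum of its
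principal curvatures. We write $d(x,t)$ for the signed distance to $\Gamma_t$,
positive outside.
\end{definition}

The flow is defined in \cite{BEL} by the average of the curvatures, while the
computations there use the sum. The choice only changes our constant $\mu$ by a factor
$n-1$, and does not affect the counterexample.

Let $L=-(-\Delta)^{\alpha/2}$, that is,
\[
L\phi(x)=k_n\,\mathrm{p.v.}\!\int_{\R^n}\frac{\phi(x+y)-\phi(x)}{|y|^{n+\alpha}}\,dy,
\qquad
k_n=\frac{\alpha2^{\alpha-1}\Gamma(\frac{n+\alpha}2)}{\pi^{n/2}\Gamma(1-\frac\alpha2)}.
\]
Put $f(u)=u(1-u)(2u-1)$ and
$\sigma=(\frac{2-\alpha}{\alpha})^{\alpha/2}\Gamma(1-\frac\alpha2)$. The equation of
\cite{BEL} is
\begin{equation}\label{eq:main}
\partial_tu^\eps=\sigma I(\eps)^{\alpha-2}Lu^\eps+\eps^{-2}f(u^\eps),
\qquad u^\eps(0,\cdot)=p .
\end{equation}
Solutions are mild solutions with values in $[0,1]$. The scaling function $I$ and the
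initial condition $p$ are subject there to the following conditions.

\begin{assumptions}\label{ass:I}
As $\eps\to0$, the positive function $I=I(\eps)$ satisfies
\[
\text{(A) } I|\log\eps|^k\to0\text{ for all }k\in\mathbb N,\qquad
\text{(B) } \frac{\eps^2|\log\eps|}{I^2}\to0,\qquad
\text{(C) } \frac{I^{2\alpha}|\log\eps|^\alpha}{\eps^2}\to0 .
\]
\end{assumptions}

\begin{assumptions}\label{ass:p}
The function $p:\R^n\to[0,1]$ is measurable, and
\begin{enumerate}[(A),nosep]
\item $\Gamma_0=\{p=\frac12\}$ is a compact connected hypersurface of class $C^a$ with
$a>3$;
\item $p<\frac12$ inside $\Gamma_0$ and $p>\frac12$ outside;
\item $|p(x)-\frac12|\ge\gamma\,(|d(x,0)|\wedge r)$ for all $x$, where $\gamma,r>0$.
\end{enumerate}
\end{assumptions}

Let $(\Gamma_t)_{0\le t<\mathcal T}$ be the classical flow started from $\Gamma_0$, and
fix $T^*\in(0,\mathcal T)$. With
$F(\eps)=I^2\eps^{-2/\alpha}|\log\eps|+I^{\alpha-1}$, the main theorem of \cite{BEL} is
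the following assertion.

\begin{claim}[\cite{BEL}]\label{claim}
Under Assumptions~\ref{ass:I} and~\ref{ass:p}, there are $a_1,c,m>0$ such that, for
small $\eps$ and $a_1\eps^2|\log\eps|\le t\le T^*$,
\begin{enumerate}[(1),nosep]
\item $d(x,t)\ge cI|\log\eps|$ implies $u^\eps(t,x)\ge1-m\eps^2/I^2-mF(\eps)$;
\item $d(x,t)\le-cI|\log\eps|$ implies $u^\eps(t,x)\le m\eps^2/I^2+mF(\eps)$.
\end{enumerate}
\end{claim}

\begin{proposition}\label{prop:false}
Claim~\ref{claim} is false, for every $\alpha\in(1,2)$ and $n\ge2$.
\end{proposition}

\begin{proof}
Let $I$ satisfy Assumptions~\ref{ass:I}, for instance $I(\eps)=\eps|\log\eps|$. Then so
does $J(\eps)=4^{1/(2-\alpha)}I(\eps/2)$. Since
$J(\eps)^{\alpha-2}=\frac14I(\eps/2)^{\alpha-2}$ and $\eps^{-2}=\frac14(\eps/2)^{-2}$,
the solutions of \eqref{eq:main} for the two scaling functions are related by
\begin{equation}\label{eq:rescale}
u^\eps_J(t,x)=u_I^{\eps/2}(t/4,x).
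\end{equation}
Take $p(x)=\min(|x|/2,1)$, so that $\Gamma_t$ is a shrinking sphere. Fix
$t\in(0,T^*]$ and a point $x$ outside $\Gamma_t$ and inside $\Gamma_{t/4}$. The widths
and errors in Claim~\ref{claim} tend to zero with $\eps$. So part (1) makes the left
side of \eqref{eq:rescale} tend to $1$, while part (2) makes the right side tend to $0$.
\end{proof}

\begin{remark}
One step at which the argument of \cite{BEL} fails is the use of Gr\"onwall's
inequality at the end of its Appendix~A.2, and likewise in its Section~5.1. From an
inequality of the form
\[
D(t)\le D_0+\tfrac32\int_0^t\eps^{-2}e^{-(t-s)/\eps^2}D(s)\,ds
\]
it is inferred that $D\le e^{3/2}D_0$. But $D(t)=D_0(3e^{t/(2\eps^2)}-2)$ satisfies
this inequality with equality.
\end{remark}

To state the correct result, let $\mu=\mu(\alpha)>0$ be the constant defined in
\eqref{eq:mu} below, and set
\begin{equation}\label{eq:scales}
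\delta=(\sigma I^{\alpha-2}\eps^2)^{1/\alpha},\qquad
\lambda=\mu\frac{\delta^2}{\eps^2}
=\mu\sigma^{2/\alpha}\Big(\frac\eps I\Big)^{2(2-\alpha)/\alpha}.
\end{equation}
Here $\delta$ is the length at which dispersal and selection balance, and $\lambda$
will be the speed of the flow. The interface is generated within a distance of order
$h$ from $\Gamma_0$, where
\begin{equation}\label{eq:h}
h=\delta|\log\delta|\ \text{ if $p$ is Lipschitz},\qquad
h=(\delta|\log\delta|)^{\alpha/(\alpha+1)}\ \text{ otherwise}.
\end{equation}
Our main theorem does not require Assumptions~\ref{ass:I}.

\begin{theorem}\label{thm:main}
Let $p$ satisfy Assumptions~\ref{ass:p}. There are $\delta_0,c,m>0$, depending only on
$\alpha,n,p,T^*$, with the following property. Let $\eps,I>0$ be such that
$\delta<\delta_0$, and let
\[
10\,\eps^2|\log\delta|\le t\le T^*/\lambda,\qquad
c\,(h+\delta^{\alpha-1}\lambda t)\le w\le1 .
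\]
Then
\begin{enumerate}[(1),nosep]
\item $d(x,\lambda t)\ge w$ implies $u^\eps(t,x)\ge1-m(\delta/w)^\alpha$;
\item $d(x,\lambda t)\le-w$ implies $u^\eps(t,x)\le m(\delta/w)^\alpha$.
\end{enumerate}
\end{theorem}

In the setting of \cite{BEL}, this gives the corrected form of Claim~\ref{claim}.

\begin{corollary}\label{cor}
Suppose that Assumptions~\ref{ass:I} and~\ref{ass:p} hold, and put
$W=I+h+\delta I^{\alpha-2}$. There are $c,m>0$ such that, for small $\eps$ and
$20\,\eps^2|\log\eps|\le t\le T^*$,
\begin{enumerate}[(1),nosep]
\item $d(x,\lambda t)\ge cW$ implies $u^\eps(t,x)\ge1-m\eps^2/I^2$;
\item $d(x,\lambda t)\le-cW$ implies $u^\eps(t,x)\le m\eps^2/I^2$.
\end{enumerate}
Moreover $W\to0$ and $\lambda\to0$. Hence $u^\eps(t,x)\to\mathbf 1_{\{p>1/2\}}(x)$ for
$t\in(0,T^*]$ and $x\notin\Gamma_0$, and the conclusion of Claim~\ref{claim} fails for
every admissible $I$ and $p$.
\end{corollary}

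\begin{proof}
By \eqref{eq:scales}, $(\delta/I)^\alpha=\sigma\eps^2/I^2$ and
$\delta^{\alpha-1}\lambda=\mu\sigma\delta I^{\alpha-2}$. As $I\to0$ and $\eps/I\to0$,
we have $\eps^2\le\delta\le I$ for small $\eps$, and $W,\lambda\to0$. Now apply
Theorem~\ref{thm:main} with $w$ a large multiple of $W$. For the last assertion, the
flow strictly decreases area, so for $t>0$ some point lies inside one of
$\Gamma_0,\Gamma_t$ and outside the other.
\end{proof}

\begin{example}
\begin{enumerate}[(1)]
\item For $I=\eps|\log\eps|$, the speed $\lambda$ is a constant times
$|\log\eps|^{-2(2-\alpha)/\alpha}$.
\item Let $p$ be Lipschitz and $I=\eps^\theta$ with
$1/\alpha<\theta\le2/(2+2\alpha-\alpha^2)$, which is possible when $\alpha>\sqrt2$.
Then $W=O(I)$. So Claim~\ref{claim} becomes true once $d(x,t)$ is replaced by
$d(x,\lambda t)$, even without the logarithm in the width and without $F$.
\item Let $I$ be the constant multiple of $\eps$ for which $\lambda=1$. This is the
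diffusive scaling, which Assumptions~\ref{ass:I} exclude. Theorem~\ref{thm:main} then
gives convergence to $\Gamma_t$ itself, with width $O(\eps^{\alpha-1})$ for Lipschitz
$p$.
\end{enumerate}
\end{example}

\begin{remark}
In general $W$ is larger than the width $I|\log\eps|$ of Claim~\ref{claim}. The
appendix shows that the exponent $\alpha/(\alpha+1)$ in \eqref{eq:h} is optimal, and
that no change of speed rescues the width $I|\log\eps|$ for all admissible $I$ and $p$.
We do not prove that the term $\delta^{\alpha-1}\lambda t$ is optimal, although
displacements of order $\delta^{\alpha-1}$ also arise in the stationary problem
\cite{CPW}.
\end{remark}

\section{The interface in one dimension}\label{sec:one}

Write $\la\xi\ra=1+|\xi|$, and let $C_b^j$ be the space of functions whose derivatives
up to order $j$ are bounded and continuous. Constants $C$, and those implied by
$O(\cdot)$, never depend on $\delta$, on time or on position. Let $Y$ be the stable
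process with generator $L$, started at $0$. The density of $Y_1$ is comparable to
$\la y\ra^{-n-\alpha}$ \cite{BG}, so by scaling
\begin{equation}\label{eq:stable}
\PP[|Y_\tau|>R]\le C\tau R^{-\alpha},\qquad \E|Y_\tau|\le C\tau^{1/\alpha}.
\end{equation}
Let $L_1$ denote the operator $L$ in dimension one. For
$z=(z_1,z')\in\R\times\R^{n-1}$, a beta integral gives
\begin{equation}\label{eq:marginal}
k_n\int_{\R^{n-1}}|z|^{-n-\alpha}dz'=k_1|z_1|^{-1-\alpha}.
\end{equation}
In particular, $L[\phi\circ l]=|\nabla l|^\alpha(L_1\phi)\circ l$ for affine functions
$l$ and $\phi\in C_b^2(\R)$.

\subsection{The standing wave and its corrector}

We quote the following result, applied to $2q-1$.

\begin{theorem}[{Cabr\'e and Sire \cite[Lemma~2.1, Theorems~2.4 and~2.7]{CS}}]
There is $q\in C_b^2(\R)$ with $q(-\infty)=0$, $q(+\infty)=1$ and
\begin{equation}\label{eq:q}
L_1q+f(q)=0,\qquad 0<q'(\xi)\le C\la\xi\ra^{-1-\alpha}.
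\end{equation}
\end{theorem}

It follows that $q(1-q)$ and $L_1q$ are $O(\la\xi\ra^{-\alpha})$. Curvature will act on
a profile $\phi$ through
\[
A\phi(\xi)=\frac{k_1}2\int_\R\big(\phi(\xi+z)-\phi(\xi)\big)\frac{z\,dz}{|z|^{1+\alpha}} .
\]
Since $1<\alpha<2$, the operator $A$ maps $C_b^{j+1}$ to $C_b^j$. Integration by parts
gives
\begin{equation}\label{eq:Aq}
0<Aq(\xi)=\frac{k_1}{2(\alpha-1)}\int_\R q'(\xi+z)|z|^{1-\alpha}dz\le C\la\xi\ra^{1-\alpha},
\end{equation}
where the bound follows from \eqref{eq:q} on splitting the integral at
$|z|=\la\xi\ra/2$. Define
\begin{equation}\label{eq:mu}
\mu=\int_\R q'Aq\Big/\int_\R(q')^2\ \in(0,\infty).
\end{equation}

\begin{lemma}\label{lem:corrector}
There is $\psi\in C_b^2(\R)$ with $|\psi(\xi)|\le C\la\xi\ra^{1-\alpha}$ and
\begin{equation}\label{eq:psi}
L_1\psi+f'(q)\psi=\mu q'-Aq .
\end{equation}
\end{lemma}

\begin{proof}
The resolvent $(1-L_1)^{-1}$ is convolution with $G=\int_0^\infty e^{-\tau}\pi_\tau\,d\tau$,
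where $\pi_\tau$ is the one-dimensional stable density. Thus $G$ is a positive even
probability density with finite first moment. As $\pi_\tau$ is smooth and unimodal,
$\|\pi_\tau'\|_1=2\pi_\tau(0)=C\tau^{-1/\alpha}$. So $G'\in L^1$, and convolution with
$G$ maps $C_b^j$ boundedly to $C_b^{j+1}$.

Put $V=1+f'(q)=6q(1-q)>0$, $g=Aq-\mu q'\in C_b^1$ and $\cK\phi=G*(V\phi)$. We must
solve
\begin{equation}\label{eq:fred}
\psi-\cK\psi=G*g .
\end{equation}
The operator $\cK$ is compact on $C_b^0$, because the image of the unit ball is
uniformly Lipschitz and is dominated by $G*V$, which vanishes at infinity.
Differentiating $q=G*(q+f(q))$ gives $q'=G*(Vq')$. Hence the functional
$\Lambda\phi=\int\phi Vq'$ satisfies
\[
\Lambda(G*\phi)=\int\phi\,q',\qquad \Lambda\cK=\Lambda .
\]
A function $\phi$ fixed by $\cK$ cannot change sign: otherwise $|\phi|<\cK|\phi|$
everywhere, contradicting $\Lambda\cK|\phi|=\Lambda|\phi|$. So $\Lambda$ is injective
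on the kernel of $1-\cK$, which therefore has dimension at most one. By the Fredholm
alternative the range of $1-\cK$ has codimension at most one. It is contained in
$\ker\Lambda$, so it equals $\ker\Lambda$. By \eqref{eq:mu},
$\Lambda(G*g)=\int gq'=0$, and so \eqref{eq:fred} has a solution $\psi\in C_b^0$.

Using $\psi=G*(V\psi+g)$ twice shows that $\psi\in C_b^2$. Finally
$V\psi+g=O(\la\xi\ra^{1-\alpha})$. Convolution with $G$ preserves this bound, since
$\la\xi-z\ra^{1-\alpha}\le\la\xi\ra^{1-\alpha}\la z\ra$.
\end{proof}

\subsection{Comparing the one-dimensional and $n$-dimensional generators}

We denote the time of the flow by $s$, and $\partial_s$ by a dot. By the standard
regularity of the flow (see \cite{Chen,EFP}), there is $r_0\in(0,1)$ such that, on
$\{|d|\le5r_0,\ s\le T^*\}$, we have $|\nabla d|=1$ and $d$ is of class $C^{a,a/2}$ for
some $a>3$. In particular, $\dot d$, $\nabla\dot d$ and the first three space
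derivatives of $d$ are bounded and continuous there, and $\Delta d$ is
$\frac12$-H\"older in $s$. The flow equation reads $\dot d=\Delta d$ on $\Gamma_s$, so
on this set
\begin{equation}\label{eq:flow}
|\dot d-\Delta d|\le C|d| .
\end{equation}
Let $\rho=\chi(d)$, where $\chi$ is smooth and odd, $0\le\chi'\le1$, $\chi$ is the
identity on $[0,3r_0]$, and $\chi$ is constant on $[4r_0,\infty)$. Then $\rho$ is
bounded and has the same regularity on all of $\R^n\times[0,T^*]$.

The next lemma is the nonlocal form of the identity
$\Delta[\phi(d)]=\phi''(d)+\Delta d\,\phi'(d)$.

\begin{lemma}\label{lem:chain}
For $\phi\in C_b^2(\R)$, at all points where $|d|\le2r_0$,
\[
\big|L[\phi(\rho)]-(L_1\phi)(\rho)-\Delta d\,(A\phi)(\rho)\big|\le C\|\phi\|_\infty ,
\]
with $C$ independent of $\phi$.
\end{lemma}

\begin{proof}
Choose coordinates in which the point is $0$ and $\nabla\rho(0)=e_1$. Differentiating
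$|\nabla\rho|^2=1$ gives $D^2\rho(0)e_1=0$. So $\frac12y\cdot D^2\rho(0)y$ is a
quadratic form $Q(y')$ in $y'$ alone, with trace $\frac12\Delta d(0)$, and
\[
\rho(y)-\rho(0)=y_1+Q(y')+O(|y|^3),\qquad \partial_1\rho(y)=1+O(|y|^2).
\]
On a ball of small fixed radius we may therefore change variables to
$z=(\rho(y)-\rho(0),y')$. Then $y_1=z_1-Q(z')+O(|z|^3)$, so
$|y|^2=|z|^2-2z_1Q(z')+O(|z|^4)$ and
\[
\frac{dy}{|y|^{n+\alpha}}
=\Big(1+(n+\alpha)\frac{z_1Q(z')}{|z|^2}+O(|z|^2)\Big)\frac{dz}{|z|^{n+\alpha}} .
\]
Principal values are unaffected. Indeed, $\{|y|<\theta\}$ and $\{|z|<\theta\}$ differ by
a set of volume $O(\theta^{n+1})$, on which the integrand defining $L[\phi(\rho)]$ is
$O(\|\phi'\|_\infty\theta^{1-n-\alpha})$.

The remainder $O(|z|^{2-n-\alpha})$ is integrable at the origin because $\alpha<2$. The
other terms are integrable at infinity because $\alpha>1$. Hence, up to an error
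$O(\|\phi\|_\infty)$, the value $L[\phi(\rho)](0)$ equals
\[
k_n\,\mathrm{p.v.}\!\int_{\R^n}\big(\phi(\rho(0)+z_1)-\phi(\rho(0))\big)
\Big(1+(n+\alpha)\frac{z_1Q(z')}{|z|^2}\Big)\frac{dz}{|z|^{n+\alpha}} .
\]
As $\partial_i|z|^{-n-\alpha}=-(n+\alpha)z_i|z|^{-n-\alpha-2}$, integration by parts in
$z'$ gives
\[
(n+\alpha)\int Q(z')|z|^{-n-\alpha-2}dz'=\tfrac12\Delta d(0)\int|z|^{-n-\alpha}dz' .
\]
The lemma now follows from \eqref{eq:marginal}.
\end{proof}

\section{The interface in dimension $n\ge2$}\label{sec:multi}

Put $v(\tau,x)=u^\eps(\eps^2\tau,x)$. Equation \eqref{eq:main} becomes
\begin{equation}\label{eq:v}
\cN v:=\partial_\tau v-\delta^\alpha Lv-f(v)=0,
\end{equation}
in which $\delta$ is the only parameter. Throughout, $s=\mu\delta^2\tau$, which equals
$\lambda t$ when $t=\eps^2\tau$.

\subsection{A comparison principle}

\begin{lemma}\label{lem:comp}
Let $v$ solve \eqref{eq:v}. Suppose that $U,\partial_\tau U,\nabla U,D^2U$ are bounded
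and continuous on $[\tau_0,\tau_0+\tau]\times\R^n$, and that $\cN U\ge0$ there. Then
\[
(v-U)(\tau_0+\tau,x)\le e^{\tau/2}\,\E\big[(v-U)^+(\tau_0,x+\delta Y_\tau)\big].
\]
\end{lemma}

\begin{proof}
The difference $D=v-U$ is a bounded mild solution of
$\partial_\tau D=\delta^\alpha LD+BD-\cN U$, where $B=\int_0^1f'(U+\theta D)\,d\theta$
is bounded. Since $f'\le\frac12$ on $\R$, we have $B\le\frac12$. In the Feynman--Kac
formula for $D$, the initial value therefore carries a weight in $(0,e^{\tau/2}]$, and
the source term is nonpositive.
\end{proof}

\subsection{Generation of the interface}

Let $\omega\in(0,\frac12)$, and let $\bar v'=f(\bar v)$ with $\bar v(0)=\frac12-\omega$.
Then $Z=1-2\bar v\in(0,1)$ satisfies $(Z^{-2}-1)'=-(Z^{-2}-1)$, so
$\bar v\le Z^{-2}-1\le\omega^{-2}e^{-\tau}$. For $N\ge1$ and $\tau_0=2\log(N/\omega)$,
Lemma~\ref{lem:comp} with $U=\bar v$ gives
\begin{equation}\label{eq:ode}
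v(\tau_0,x)\le\frac1{N^2}
+\frac N\omega\,\E\Big[\big(v(0,x+\delta Y_{\tau_0})-\tfrac12+\omega\big)^+\Big].
\end{equation}

\begin{proposition}\label{prop:gen}
Let $v(0,\cdot)=p$ satisfy Assumptions~\ref{ass:p}, and let $\eta_0\in(0,1)$. For small
$\delta$ there is $\tau_0\le2|\log\delta|$ such that
\begin{equation}\label{eq:gen}
v(\tau_0,x)\le\eta_0/2\quad\text{whenever }d(x,0)\le-2h .
\end{equation}
\end{proposition}

\begin{proof}
Use \eqref{eq:ode} with $\omega=\gamma h$ and $N^{-2}=\eta_0/4$. Since
$h/\delta\to\infty$, we have $\tau_0\le2|\log\delta|$ for small $\delta$. If
$d(x,0)\le-2h$, then $p\le\frac12-\omega$ within distance $h$ of $x$. By
\eqref{eq:stable}, the expectation in \eqref{eq:ode} is thus at most
$C|\log\delta|(\delta/h)^\alpha$. For Lipschitz $p$ it is at most
$C\delta|\log\delta|^{1/\alpha}$. In both cases it is $o(h)$, by \eqref{eq:h} and
because $\alpha>1$.
\end{proof}

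\subsection{Propagation of the interface}

\begin{proposition}\label{prop:prop}
There are $\eta_0\in(0,1)$ and $\delta_0,c,m>0$, depending only on $\alpha$ and
$(\Gamma_s)_{s\le T^*}$, with the following property. Let $\delta<\delta_0$, let $h$ be
either value in \eqref{eq:h}, and let $v$ be a solution of \eqref{eq:v} that satisfies
\eqref{eq:gen} for some $\tau_0\le2|\log\delta|$. If $\tau\ge10|\log\delta|$,
$s\le T^*$ and $c(h+\delta^{\alpha-1}s)\le w\le1$, then
\[
v(\tau,x)\le m(\delta/w)^\alpha\quad\text{whenever }d(x,s)\le-w .
\]
\end{proposition}

We first extend the curvature to a smooth function on the whole space. Take
$\zeta\in C_c^\infty(-2r_0,2r_0)$ equal to $1$ on $[-r_0,r_0]$. The function
$\zeta(d)\Delta d$, continued constantly in time outside $[0,T^*]$, is Lipschitz in $x$
and $\frac12$-H\"older in $s$. Let $\kappa$ be its mollification at scale $\delta$ in
$x$ and $\delta^2$ in $s$. For small $\delta$, it vanishes where $|d|\ge2r_0$, and
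\begin{equation}\label{eq:kappa}
|\kappa-\zeta(d)\Delta d|\le C\delta,\qquad |\kappa|+|\nabla\kappa|\le C,\qquad
|D^2\kappa|+|\dot\kappa|\le C/\delta .
\end{equation}
Our supersolution has the form
\[
U(\tau,x)=q(\xi)+\delta\kappa(x,s)\psi(\xi)+\eta(\tau),\qquad
\xi=\frac{\rho(x,s)}\delta+b(\tau).
\]
The following estimate is proved in Section~\ref{sec:lemma}.

\begin{lemma}\label{lem:res}
There is $C_1\ge1$ such that, for small $\delta$, for $s\le T^*$, and for all $C^1$
functions $b,\eta$ with $0\le\delta b\le r_0/2$, $b'\ge0$ and $0\le\eta\le1$,
\[
\cN U\ge q'(\xi)\,(b'-C_1\delta^2b)+\eta'-f'(q(\xi))\,\eta
-C_1(\delta^\alpha+\eta^2+\delta b').
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:prop}]
Since $q'>0$ and $f'(q(\pm\infty))=-1$, there is $K>0$ with $Kq'-f'(q)\ge\frac34$ on
$\R$. Put $\eta_0=1/(8C_1)$, and for $\tau\ge\tau_0$ define $\eta$ and $b$ by
\[
\eta=\eta_0e^{-(\tau-\tau_0)/4}+8C_1\delta^\alpha,\qquad
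b'=C_1\delta^2b+K\eta,\qquad b(\tau_0)=4h/\delta .
\]
For $s\le T^*$ and a suitable constant $c$,
\begin{equation}\label{eq:b}
\delta b\le e^{C_1T^*/\mu}\big(4h+K\delta(4\eta_0+8C_1\delta^\alpha\tau)\big)
\le\tfrac c2(h+\delta^{\alpha-1}s).
\end{equation}
So Lemma~\ref{lem:res} applies for small $\delta$. We have $\eta'\ge-\eta/4$ and, for
small $\delta$, also $\delta b'\le\delta^\alpha+K\delta\eta$ and
$C_1(\eta+K\delta)\le\frac14$. Therefore
\[
\cN U\ge\tfrac34\eta-\tfrac14\eta-C_1(\eta+K\delta)\eta-2C_1\delta^\alpha
\ge\tfrac14\eta-2C_1\delta^\alpha\ge0 .
\]

Next we compare $U$ and $v$ at time $\tau_0$. If $d(x,0)\le-2h$, then
$U\ge\eta_0-C\delta\ge v$ by \eqref{eq:gen}. Otherwise
$\rho\ge-2h-C\delta^2\tau_0\ge-3h$, so $\xi\ge h/\delta$ and
$U\ge q(h/\delta)+\eta_0-C\delta\ge1\ge v$ for small $\delta$. By
Lemma~\ref{lem:comp}, $v\le U$ for all $\tau\ge\tau_0$ with $s\le T^*$.

Finally let $\tau$ and $w$ be as in the statement, and let $d(x,s)\le-w$. By
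\eqref{eq:b}, $\rho\le-(w\wedge3r_0)\le-2\delta b$. Hence
$\xi\le\rho/(2\delta)\le-r_0w/(2\delta)$. Also $\eta\le C\delta^\alpha$, because
$\tau-\tau_0\ge8|\log\delta|$. The decay of $q$ and $\psi$, and $w\le1$, now give
\[
v\le U\le C(\delta/w)^\alpha+C\delta(\delta/w)^{\alpha-1}+C\delta^\alpha
\le m(\delta/w)^\alpha. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (2) follows from Propositions~\ref{prop:gen} and~\ref{prop:prop}. Since
$f(1-v)=-f(v)$, the function $1-v$ also solves \eqref{eq:v}. We never used which side
of $\Gamma_s$ is bounded, so the same argument applied to $1-v$, $1-p$ and $-d$ gives
part (1).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:res}}\label{sec:lemma}

Below, $q$, $\psi$, their derivatives and their images under $L_1$ and $A$ are
evaluated at $\xi$. Applying Lemma~\ref{lem:chain} to $\phi(\cdot/\delta+b)$ gives
\begin{equation}\label{eq:scaled}
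\delta^\alpha L[\phi(\xi)]=L_1\phi+\delta\,\Delta d\,A\phi+O(\delta^\alpha)
\qquad\text{for }\phi\in\{q,\psi\}\text{ and }|d|\le2r_0 .
\end{equation}

\emph{The wave.} We claim that, on all of $\R^n$,
\begin{equation}\label{eq:wave}
\delta^\alpha L[q(\xi)]=L_1q+\delta\kappa Aq+O(\delta^\alpha).
\end{equation}
Where $|d|\le r_0$, this follows from \eqref{eq:scaled} and \eqref{eq:kappa}. At a
point $x$ with $|d|>r_0$ we have $|\xi|\ge r_0/(2\delta)$, so $L_1q$ and
$\delta\kappa Aq$ are $O(\delta^\alpha)$ by \eqref{eq:q} and \eqref{eq:Aq}. It remains
to show that $L[q(\xi)](x)=O(1)$.

Let $l$ be the affine function tangent to $\xi$ at $x$. For $|y-x|\le r_0/4$, both
$\xi(y)$ and $l(y)$ lie within $r_0/(4\delta)$ of $\xi(x)$, and $q'\le C\delta$ on that
interval. As $|\xi(y)-l(y)|\le C|y-x|^2/\delta$, we obtain
$|q(\xi(y))-q(l(y))|\le C(|y-x|^2\wedge1)$ for all $y$. Hence
\[
L[q(\xi)](x)=L[q(l)](x)+O(1)=|\nabla\xi|^\alpha L_1q+O(1)=O(1).
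\]

\emph{The corrector.} The function $\Psi=\psi(\xi)$ is bounded, with Lipschitz constant
$O(1/\delta)$. By \eqref{eq:kappa},
\[
L[\kappa\Psi]-\kappa L\Psi
=\Psi L\kappa+k_n\int\frac{(\kappa(y)-\kappa(x))(\Psi(y)-\Psi(x))}{|y-x|^{n+\alpha}}\,dy
=O(1/\delta).
\]
Since \eqref{eq:scaled} holds on the support of $\kappa$, it follows that
\begin{equation}\label{eq:corr}
\delta^\alpha L[\delta\kappa\Psi]=\delta\kappa L_1\psi+O(\delta^\alpha).
\end{equation}

\emph{The remaining terms.} We have $\partial_\tau\xi=\mu\delta\dot\rho+b'$ and
$\partial_\tau\kappa=O(\delta)$. So
\begin{align*}
\partial_\tau U&=q'\,(\mu\delta\dot\rho+b')+\eta'+O(\delta^2+\delta b'),\\
f(U)&=f(q)+f'(q)(\delta\kappa\psi+\eta)+O(\delta^2+\eta^2).
\end{align*}
Combining these with \eqref{eq:wave} and \eqref{eq:corr}, and using the equations
\eqref{eq:q} and \eqref{eq:psi}, we find
\[
\cN U=q'\,\big(b'+\mu\delta(\dot\rho-\kappa)\big)+\eta'-f'(q)\eta
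+O(\delta^\alpha+\eta^2+\delta b').
\]
Finally, $|\dot\rho-\kappa|\le C(|\rho|+\delta)\le C\delta(\la\xi\ra+b)$. The first
inequality comes from \eqref{eq:flow} and \eqref{eq:kappa} where $|d|\le r_0$, and from
the boundedness of $\dot\rho$ and $\kappa$ elsewhere. As $\la\xi\ra q'$ is bounded,
$\mu\delta q'|\dot\rho-\kappa|\le C\delta^2+C\delta^2bq'$, and the lemma follows. \qed

\appendix
\section{Appendix: the width of the interface}

Assumptions~\ref{ass:p} allow a strong bias on one side of $\Gamma_0$ and a weak bias
on the other. Long jumps then displace the interface while it forms.

\begin{proposition}\label{prop:width}
Let $p(x)=0$ for $|x|<1$ and $p(x)=\min(|x|/2,1)$ for $|x|\ge1$. Let
$\frac{\alpha}{\alpha+1}<\beta<1$. Then $v(|\log\delta|^2,x)\to0$ as $\delta\to0$,
uniformly for $|x|\le1+\delta^\beta$.
\end{proposition}

\begin{proof}
Put $\ell=\delta^\beta$ and $\omega=c_0(\delta/\ell)^\alpha$, where $c_0>0$ is a small
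constant. Then $\delta=o(\ell)$ and $\ell=o(\omega)$. The function $v-\frac12$ solves a
linear equation with potential $2v(1-v)\in[0,\frac12]$. By the Feynman--Kac formula and
\eqref{eq:stable},
\[
v(1,y)-\tfrac12\le C\big((|y|-1)^++\delta\big)-\tfrac12\PP[|y+\delta Y_1|<1].
\]
If $|y|\le1+3\ell$, the unit ball contains a ball of radius $\ell$ whose points are all
within $5\ell$ of $y$. By the lower bound on the stable density, the probability above
is then at least $4\omega$ for suitable $c_0$, and so $v(1,y)\le\frac12-\omega$. It
follows that, for $|x|\le1+2\ell$ and all $y$,
\[
\big(v(1,y)-\tfrac12+\omega\big)^+\le(C|y-x|+\omega)\mathbf 1_{\{|y-x|>\ell\}}
\le C\omega|y-x|/\ell .
\]
Apply \eqref{eq:ode} from time $1$, with $N^{-2}=\eta_0/4$. For small $\delta$ and
$|x|\le1+2\ell$, it gives
\[
v(1+\tau_0,x)\le\eta_0/4+C\tau_0^{1/\alpha}\delta/\ell\le\eta_0/2 .
\]
Here $1+\tau_0\le2|\log\delta|$, since $\alpha(1-\beta)<1$.

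The function $v(\tau,(1+2\ell)x)$ solves \eqref{eq:v} with $\delta/(1+2\ell)$ in place
of $\delta$. Apply Proposition~\ref{prop:prop} to it, with the first value of $h$,
$w=\ell/2$ and $\tau=|\log\delta|^2$. By that time the unit sphere has moved by
$o(\ell)$, so $v(\tau,x)\le C(\delta/\ell)^\alpha$ for $|x|\le1+\ell$.
\end{proof}

This $p$ satisfies Assumptions~\ref{ass:p}, and a point with $|x|=1+\delta^\beta$ has
$d(x,s)\ge\delta^\beta$ for every $s$. So the exponent $\alpha/(\alpha+1)$ in
\eqref{eq:h} cannot be increased. For $I=\eps|\log\eps|$ we have
$|\log\delta|\sim|\log\eps|$ and $I|\log\eps|=o(\delta^\beta)$. Part (1) of
Claim~\ref{claim} therefore fails at $t=\eps^2|\log\delta|^2$, whichever time of the
flow is used in $d$.

\end{document}
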